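# Linear Programming by Trial and Error: How Much Do Hidden Constraints Cost?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study *linear programs with hidden constraints*. An algorithm must solve a system of $m$ linear inequalities in $n$ variables, of bit size at most $L$, without seeing it. It may propose points, and for each infeasible point it learns only the index of one violated inequality. Bei, Chen, and Zhang (2015) proved a lower bound of $\Omega(m^{\lfloor n/2\rfloor})$ queries and an upper bound of $(mnL)^{\mathrm{poly}(n)}$. We close this gap. For every fixed $n$, once $L$ allows $\Theta(\log m)$ bits per coefficient, the deterministic and randomized query complexities are $\Theta(m^nL)$. In general they are $(m/k)^k2^{\pm O(k)}L$, where $k=\min\{m,n\}$. We also give an algorithm running in time $\binom{m+k}{k}^{O(1)}\mathrm{poly}(L)$. Finally, Bei et al. obtained polynomial time on non-degenerate inputs when the reported inequality is the furthest one. We prove that, on general inputs, even this stronger feedback requires exponentially many queries.

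## 1 Introduction

The ellipsoid method solves a linear program in polynomial time if every infeasible point is answered with a violated inequality (Grötschel et al., 1988). In many systems a failed trial reveals much less. For example, an operator who sets transmission powers in a wireless network may learn which receiver suffers interference, but not the channel gains that define its constraint.

Bei et al. (2013) formalized such situations with the *trial-and-error* model, in which an oracle returns only the *index* of a violated constraint. Bei et al. (2015) studied linear programming in this model with two oracles. The *worst-case oracle* returns an arbitrary violated index. For this oracle they gave an algorithm running in time $(mnL)^{\mathrm{poly}(n)}$ and a lower bound of $\Omega(m^{\lfloor n/2\rfloor})$ queries. The *furthest oracle* returns the index of a constraint at maximum Euclidean distance from the proposed point. For this oracle they gave a polynomial-time algorithm under a non-degeneracy assumption.

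To our knowledge, these are still the best known results, and they leave two questions. What is the true cost of the worst-case oracle? Does the furthest oracle make every linear program tractable?

**Original contributions.** We answer both questions. Let $k:=\min\{m,n\}$ and $N:=\binom{m+k}{k}$.

For the worst-case oracle, we show that $O(kNL)$ queries suffice, and we prove a lower bound that matches up to a factor $2^{O(k)}$. For fixed $n$, the answer is $\Theta(m^nL)$. Thus the correct exponent of $m$ is about twice the previous lower bound, and the dependence on $L$ is linear. The upper bound rests on a geometric fact: for any distribution over feasible systems, there is a single point that satisfies each of the $m$ constraints with probability at least $1/((k+1)N)$.

The query-optimal algorithm is not computationally efficient. We therefore give a second algorithm, which makes $N\cdot\mathrm{poly}(L)$ queries and runs in time $N^{O(1)}\mathrm{poly}(L)$. Unlike in the previous bound, the exponent of $L$ does not grow with $n$.

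For the furthest oracle, we show that the non-degeneracy assumption cannot be dropped. There are instances with $O(n)$ constraints and size $O(n^2\log n)$ that require $2^{\Omega(n)}$ queries.

**Relation to learning convex partitions.** When labels partition the space into convex cells, one can learn the cells by locating the hyperplanes between them (Peng et al., 2019; Goldberg and Marmolejo-Cossío, 2018). Here the violated halfspaces overlap and the oracle chooses among them freely. The points with a given label need not form a convex set, and a change of label need not occur on any hidden hyperplane. Our algorithms therefore make no attempt to learn the constraints. They work with sets of labels whose normal vectors could certify infeasibility.

## 2 Preliminaries on linear programs with hidden constraints

An *instance* is a rational system $Ax>b$ with nonzero rows $a_1,\dots,a_m\in\mathbb Q^n$. We write $g_i(x):=a_i\cdot x-b_i$. Constraint $i$ is *satisfied* at $x$ if $g_i(x)>0$, and *violated* otherwise. A point is *feasible* if it satisfies all the constraints. The *size* of an instance is the total binary encoding length of its $m(n+1)$ entries. There are $2^{O(L)}$ instances of size at most $L$.

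On a query $x\in\mathbb R^n$, an oracle answers *yes* if $x$ is feasible. Otherwise, a **worst-case oracle** returns any index $i$ with $g_i(x)\le0$, while a **furthest oracle** returns an index maximizing $-g_i(x)/\|a_i\|_2$. Every furthest oracle is also a worst-case oracle.

## 3 Solving hidden linear programs

**Definition 1 (Hidden linear program).** Given $m,n,L$ and an oracle for an instance of size at most $L$, return a feasible point or correctly report that none exists. A randomized algorithm must succeed with probability at least $2/3$ for every instance and every oracle.

Our upper bounds are deterministic and allow adaptive oracles. Our lower bounds use oracles that are fixed functions, and they hold even for deciding feasibility. Throughout, $C$ denotes a sufficiently large absolute constant.

**Theorem 1.** *Let $1\le d\le n$ and $q\ge2$ be integers with $4dq\le m$, and let $L\ge Cmn\log m$. With the worst-case oracle, every randomized algorithm needs $\Omega(q^dL/d)$ queries.*

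The hard oracle covers the space with slabs, except for $q^d$ thin boxes arranged in a slightly bent grid. The boxes share only $O(dq)$ labels, but the bending puts the boxes with a common label in convex position. Hence a feasible region can hide in any one box without affecting the answers elsewhere. Ruling it out takes a separate binary search in each box.

The condition on $L$ only asks for a logarithmic number of bits per entry. The theorem also applies when $m\le n$, since the hard instances may ignore variables. Bei et al. (2015) mention an efficient algorithm for that case, and Theorem 1 shows that any such algorithm needs a further assumption on $A$.

## 4 The `Query-and-Discard` algorithm

Algorithm 1 keeps the set $\mathcal J$ of feasible instances that agree with all the answers so far. It then picks a query that discards many of them, whatever the oracle answers.

> **Algorithm 1** `Query-and-Discard`
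> 1. $G\leftarrow$ `Reduce-Dimension`$()$
> 2. $\mathcal J\leftarrow$ all feasible instances of size at most $L$, in the variables defined by $G$
> 3. **while** $\mathcal J\ne\varnothing$:
>    - $x\leftarrow$ `Find-Query`$(\mathcal J)$, and query $Gx$
>    - **if** the answer is *yes*, **return** $Gx$
>    - **if** the answer is $i$, remove from $\mathcal J$ every instance with $g_i(x)>0$
> 4. **return** *infeasible*

### 4.1 `Reduce-Dimension`

The first procedure reduces the number of variables to $k$, without making any query.

**Lemma 1.** *In time $\mathrm{poly}(L)$, one can compute $G\in\mathbb Z^{n\times k}$ such that $AG$ and $A$ have the same column space for every instance of size at most $L$.*

The *reduced instance* $(AG,b)$ has nonzero rows and size $\mathrm{poly}(L)$, and it is feasible exactly when $(A,b)$ is. Querying $Gx$ simulates a worst-case oracle for it. In Sections 4 and 5, $a_i\in\mathbb Q^k$ and $g_i$ refer to the reduced instance.

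By the standard size bounds for linear programs (Schrijver, 1986, Chapter 10), we can fix an integer $R=2^{\mathrm{poly}(L)}$ with the following property. Every feasible reduced instance has a point $x^\circ\in[-R,R]^k$ with $g_i(x^\circ)\ge1/R$ for all $i\in[m]$.

Let $M:=m+k+1$, and add the known functions
$$g_{m+j}(x):=x_j+2R\quad(j\in[k]),\qquad g_M(x):=2kR-\sum_{j\in[k]}x_j .$$
Their gradients are denoted by $a_{m+1},\dots,a_M$. They define the simplex $\Delta:=\{x: g_i(x)\ge0\ \forall i>m\}$, with facets $F_i:=\{x\in\Delta:g_i(x)=0\}$. The inequality $g_i(x^\circ)\ge1/R$ now holds for all $i\in[M]$.

### 4.2 `Find-Query`

**Definition 2 (Balanced set).** A set $\sigma\subseteq[M]$ is *balanced* for $a_1,\dots,a_m$ if $\sum_{i\in\sigma}\lambda_ia_i=0$ for some weights $\lambda_i\ge0$ that sum to one.

For such weights, the affine function $\sum_{i\in\sigma}\lambda_ig_i$ is constant. Evaluating it at $x^\circ$ shows that, in a feasible instance,
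$$\sum_{i\in\sigma}\lambda_ig_i\equiv\gamma\quad\text{for some }\gamma\ge1/R. \tag{1}$$
In particular, no point violates all the constraints of a balanced set.

**Definition 3 (Proper cover).** Sets $C_1,\dots,C_M$ form a *proper cover* if their union contains $\Delta$ and $F_i\subseteq C_i$ for all $i>m$. A set $\sigma\subseteq[M]$ *meets* if $\bigcap_{i\in\sigma}C_i\neq\varnothing$.

The next lemma is a form of the covering theorem of Scarf (1967).

**Lemma 2.** *For every proper cover by closed sets and all $a_1,\dots,a_m\in\mathbb R^k$, some balanced set of size at most $k+1$ meets.*

The set given by Lemma 2 depends on the unknown vectors, and there are $\binom{M}{k+1}$ candidates of size $k+1$. The following lemma shows that a smaller family works for all vectors at once. This saves a factor of $m$ in fixed dimension, which is needed for a tight bound.

**Lemma 3.** *For every proper cover by closed sets, there is a family $\mathcal R$ of at most $N$ sets of size $k+1$ such that every member meets and, for all $a_1,\dots,a_m\in\mathbb R^k$, some member is balanced.*

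The reason is that the indicators of being balanced satisfy linear relations over $\mathbb F_2$, so that they span a space of dimension at most $N$. Lemma 3 yields the point returned by `Find-Query`.

**Lemma 4.** *For every nonempty finite family $\mathcal J$ of feasible reduced instances, there is a rational $x\in\Delta$ such that, for every $i\in[m]$, at least $|\mathcal J|/((k+1)N)$ of the instances have $g_i(x)>0$.*

If no such point existed, every point would have an answer that discards few instances. These answers would form a proper cover. By Lemma 3 and Equation (1), at most $(k+1)N$ of them would together discard all of $\mathcal J$, which is impossible.

### 4.3 Putting it all together

A feasible hidden instance is never removed from $\mathcal J$, so Algorithm 1 is correct. Initially $|\mathcal J|\le2^{O(L)}$. By Lemma 4, each unsuccessful query multiplies $|\mathcal J|$ by at most $1-1/((k+1)N)$. This proves our main upper bound.

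**Theorem 2.** *With the worst-case oracle, `Query-and-Discard` solves the problem of Definition 1 with $O(kNL)$ queries.*

**Corollary 1.** *Let $m\ge8$ and $L\ge Cmn\log m$. With the worst-case oracle, the deterministic and randomized query complexities are $(m/k)^k\,2^{\pm O(k)}L$. They are $\Theta(m^nL)$ for every fixed $n$, and $2^{\Theta(m)}L$ whenever $m\le8n$.*

*Proof.* For the upper bounds, use $N\le(2em/k)^k$ and $N\le4^m$. If $m\ge8n$, apply Theorem 1 with $d=n$ and $q=\lfloor m/(4n)\rfloor\ge m/(8n)$. If $m\le8n$, apply it with $d=\lfloor m/8\rfloor$ and $q=2$, and note that $(m/k)^k\le8^k$. ∎

In the two cases of this proof we have $N\le(16eq)^d$ and $N\le2^{32d}$, respectively. Hence the lower bound is always $\Omega(N^cL)$ for an absolute constant $c>0$.

## 5 The `Cover-and-Cut` algorithm

Algorithm 1 enumerates all instances. Our second algorithm instead searches for the certificates in Equation (1), with one ellipsoid for each candidate balanced set. We use the following guarantee.

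**Central-cut ellipsoid method** (Grötschel et al., 1988, Theorem 3.2.1 and its proof). *Given integers $D,\Lambda\geq 1$, a deterministic procedure proposes points $y_1,y_2,\dots\in\mathbb Q^D$, and after $y_t$ it receives a nonzero rational vector $c_t$, called a cut. After $T=\mathrm{poly}(D,\Lambda)$ cuts, the set*
$$\{y:\ \|y\|_2\le2^\Lambda,\ \ c_t\cdot y\le c_t\cdot y_t\ \ \forall t\le T\}$$
*contains no ball of radius $2^{-\Lambda}$. The proposals have encoding length $\mathrm{poly}(D,\Lambda)$ regardless of the cuts, and each step takes polynomial time.*

For each $\sigma\subseteq[M]$ with $2\le|\sigma|\le k+1$, consider the space of tuples $(f_i)_{i\in\sigma}$ of affine functions on $\mathbb R^k$ with $\sum_{i\in\sigma}f_i\equiv0$. We use the coefficients of all but one function as coordinates. In each such space we run the ellipsoid method with a sufficiently large $\Lambda=\mathrm{poly}(L)$. The set $\sigma$ is *alive* until it has received $T$ cuts, and $f^\sigma$ denotes its current proposal.

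The proposals define, for each $i\in[M]$, the open polyhedron
$$U_i:=\{x\in\mathbb R^k:\ f^\sigma_i(x)<0\text{ for every alive }\sigma\ni i\}.$$
Suppose that $x\in\Delta\setminus U_i$ and $g_i(x)\le0$. The operation `Cut`$(x,i)$ picks an alive $\sigma\ni i$ with $f_i^\sigma(x)\ge0$ and gives it the linear functional $f\mapsto f_i(x)$ as a cut. This functional is nonzero because $|\sigma|\ge2$.

> **Algorithm 2** `Cover-and-Cut`
> 1. $G\leftarrow$ `Reduce-Dimension`$()$, and start all the ellipsoids
> 2. **repeat**:
>    - **if** some facet $F_i$ has a vertex $x\notin U_i$, call `Cut`$(x,i)$ and begin the next iteration
>    - **if** $U_1,\dots,U_M$ cover $\Delta$, **return** *infeasible*
>    - let $x$ be the lexicographically smallest point of $\Delta\setminus\bigcup_iU_i$, and query $Gx$
>    - **if** the answer is *yes*, **return** $Gx$; **if** the answer is $i$, call `Cut`$(x,i)$

The first lemma below gives correctness. The second shows that an uncovered point can be found without building the arrangement of all the hyperplanes.

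**Lemma 5.** *If the hidden instance is feasible, then every balanced set of size at most $k+1$ stays alive, and $U_1,\dots,U_M$ never form a proper cover.*

**Lemma 6.** *Suppose that $F_i\subseteq U_i$ for all $i>m$. In time $N^{O(1)}\mathrm{poly}(L)$, one can find the lexicographically smallest point of $\Delta\setminus\bigcup_iU_i$ or determine that this set is empty. The point has encoding length $\mathrm{poly}(L)$.*

Since $M\ge2k+1$, there are at most $(k+1)\binom{M}{k+1}=MN$ nonempty sets of size at most $k+1$. Every iteration except the last makes one cut, so there are at most $N\cdot\mathrm{poly}(L)$ iterations. By convexity, the first test ensures that $F_i\subseteq U_i$ for all $i>m$ in the rest of the iteration. Lemmas 5 and 6 therefore give the following result.

**Theorem 3.** *With the worst-case oracle, `Cover-and-Cut` solves the problem of Definition 1 with $N\cdot\mathrm{poly}(L)$ queries and in time $N^{O(1)}\mathrm{poly}(L)$.*

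By the remark after Corollary 1, a fixed power of $N$ in the running time is unavoidable.

## 6 Connection with the furthest oracle

Bei et al. (2015) call $A$ *non-degenerate* if no unit vector is equidistant from more than $n$ of the normalized rows. They show that the furthest oracle then allows a polynomial-time algorithm. No such algorithm exists for general inputs.

**Theorem 4.** *Let $d\ge1$ and $q\ge2$ be integers with $2d+5\le n$ and $8qd\le m$, and let $L\ge Cmn\log m$. With the furthest oracle, every randomized algorithm needs at least $q^d/3$ queries.*

The proof builds $q^d$ instances with pairwise disjoint feasible regions and the same furthest constraint at every point. We start from a convex function whose minimizer visits $q^d$ locations as a linear tilt is varied. Five extra variables then make all rows equally long for every tilt, so that the oracle reveals nothing about the tilt.

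Theorems 3 and 4 show that, for $m=8n$ and $L=\Theta(n^2\log n)$, the furthest oracle has complexity $2^{\Theta(n)}$, just as the worst-case oracle does. For fixed $n\ge7$, they and Theorem 2 place its exponent of $m$ between $\lfloor(n-5)/2\rfloor$ and $n$. We do not determine that exponent exactly.

## References

- N. Amenta and G. M. Ziegler. Deformed products and maximal shadows of polytopes. *Contemporary Mathematics* 223, 1999.
- I. Arad, A. Bouland, D. Grier, M. Santha, A. Sundaram, and S. Zhang. On the complexity of probabilistic trials for hidden satisfiability problems. arXiv:1606.03585, 2016.
- X. Bei, N. Chen, and S. Zhang. On the complexity of trial and error. *STOC*, 2013.
- X. Bei, N. Chen, and S. Zhang. Solving linear programming with constraints unknown. *ICALP*, 2015. arXiv:1304.1247.
- H. L. Bodlaender, M. Cygan, S. Kratsch, and J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Information and Computation*, 2015.
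- A. Gabizon and R. Raz. Deterministic extractors for affine sources over large fields. *Combinatorica*, 2008.
- P. W. Goldberg and F. J. Marmolejo-Cossío. Learning convex partitions and computing game-theoretic equilibria from best response queries. arXiv:1807.06170, 2018.
- M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- T. Hegedüs. Generalized teaching dimensions and the query complexity of learning. *COLT*, 1995.
- G. Ivanyos, R. Kulkarni, Y. Qiao, M. Santha, and A. Sundaram. On the complexity of trial and error for constraint satisfaction problems. arXiv:1406.5336, 2014.
- L. Lovász. Flats in matroids and geometric graphs. In *Combinatorial Surveys*, 1977.
- M. Moshkov. Conditional tests. *Problemy Kibernetiki*, 1983.
- B. Peng, W. Shen, P. Tang, and S. Zuo. Learning optimal strategies to commit to. *AAAI*, 2019.
- H. Scarf. The core of an $N$ person game. *Econometrica*, 1967.
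- A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.

## Appendix

Appendix A discusses earlier work and the origin of the techniques we use. Appendices B and C prove the lemmas of Sections 4 and 5. Appendix D proves the two lower bounds.

## A Related works

**Trial and error.** The closest work is that of Bei et al. (2015). Their algorithm for the worst-case oracle relies on a bound for the number of holes in a union of convex sets, and their lower bound uses cyclic polytopes. We use neither tool. The idea of running the ellipsoid method on the unknown input, rather than on the solution, is due to Bei et al. (2013, 2015). Ivanyos et al. (2014) study hidden constraint satisfaction over finite domains, and Arad et al. (2016) study an analogue of the furthest oracle for satisfiability.

**Learning with queries.** The principle that short certificates imply an informative query goes back to Moshkov (1983) and Hegedüs (1995). What Lemmas 3 and 4 add is the certificate bound for linear programs. Choosing a linear basis to shrink a family of witnesses is the method of representative sets (Lovász, 1977), used over $\mathbb F_2$ by Bodlaender et al. (2015). Peng et al. (2019) also maintain a polyhedral estimate for each label, in the setting of partitions.

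**Polyhedral and algebraic constructions.** The polyhedron in the proof of Theorem 4 follows the deformed products of Amenta and Ziegler (1999). Our addition is the lifting that makes the furthest constraint independent of the tilt. The matrix in Lemma 1 is the rank extractor of Gabizon and Raz (2008). We give direct proofs of the properties that we need.

## B Details about the `Query-and-Discard` algorithm

**Proof of Lemma 1.** If $n\le m$, take the identity matrix. Otherwise, let $G_{jl}:=X^{jl}$ for $j\in[n]$ and $l\in[m]$, where the integer $X$ is chosen below.

Let $r$ be the rank of $A$. Let $A'$ consist of $r$ independent rows of $A$, and let $G'$ consist of the first $r$ columns of $G$. By the Cauchy–Binet formula,
$$\det(A'G')=\sum_{J=\{j_1<\dots<j_r\}}\det(A'_J)\det(G'_J).$$
By the rearrangement inequality, $\det(G'_J)$ is a monic polynomial in $X$ of degree $\sum_l l\,j_l$. The column basis of $A'$ chosen greedily from the right is componentwise at least every other column basis. It therefore gives the unique term of highest degree, and $\det(A'G')$ is a nonzero polynomial in $X$.

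After clearing denominators, its coefficients are integers of absolute value at most $2^{\mathrm{poly}(L)}$. By Cauchy's root bound, one integer $X=2^{\mathrm{poly}(L)}$ exceeds its roots for all instances. Then $AG$ has rank $r$, and so it has the same column space as $A$. ∎

**Proof of Lemma 2.** Fix $\eta>0$. Let $\psi_i(x):=\max\{0,\eta-\mathrm{dist}(x,C_i)\}$, with $\psi_i:=0$ if $C_i$ is empty, and let $v(x):=\sum_{i\in[M]}\psi_i(x)a_i$.

By Brouwer's theorem, some $x\in\Delta$ equals the Euclidean projection of $x+v(x)$ onto $\Delta$. Hence $v(x)$ lies in the normal cone of $\Delta$ at $x$. That is,
$$\sum_{i\in[M]}\psi_i(x)a_i+\sum_{i>m:\ x\in F_i}\mu_ia_i=0\qquad\text{for some }\mu_i\ge0.$$
Some $\psi_i(x)$ is positive, and $F_i\subseteq C_i$ for $i>m$. Thus the set $\{i:\mathrm{dist}(x,C_i)<\eta\}$ is balanced.

Let $\eta\to0$ along a sequence on which this set is constant and $x$ converges. Since the $C_i$ are closed, the set meets. By Carathéodory's theorem, it has a balanced subset of size at most $k+1$. ∎

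**Proof of Lemma 3.** Call $a=(a_1,\dots,a_m)$ *generic* if any $k$ of $a_1,\dots,a_M$ are linearly independent. Generic choices are dense, and their balanced sets have size at least $k+1$. For $|\sigma|=k+1$ and generic $a$, let $\chi_\sigma(a)\in\mathbb F_2$ indicate whether $\sigma$ is balanced.

We first show that, for every $\rho\subseteq[M]$ of size $k+2$,
$$\sum_{i\in\rho}\chi_{\rho\setminus\{i\}}=0\quad\text{over }\mathbb F_2. \tag{2}$$
The linear dependences among $(a_i)_{i\in\rho}$ form a plane. By genericity, a nonzero dependence has at most one zero coordinate. Hence the equations $\lambda_i=0$ define $k+2$ distinct lines in this plane.

The nonnegative dependences form a pointed cone. If this cone is $\{0\}$, no set $\rho\setminus\{i\}$ is balanced. Otherwise, a nonzero member can be perturbed within the plane to a strictly positive one, so the cone is two-dimensional. Its members with a zero coordinate are those on its two boundary rays, which lie on two different lines $\lambda_i=0$. Thus exactly two sets $\rho\setminus\{i\}$ are balanced. This proves (2).

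If $M\notin\sigma$, then (2) with $\rho=\sigma\cup\{M\}$ writes $\chi_\sigma$ as a sum of functions $\chi_{\sigma'}$ with $M\in\sigma'$. So all the $\chi_\sigma$ span a space of dimension at most $\binom{M-1}{k}=N$. Among the sets of size $k+1$ that meet, choose a subfamily $\mathcal R$ whose functions form a basis of their span. Then $|\mathcal R|\le N$.

For generic $a$, Lemma 2 gives a set $\sigma$ of size $k+1$ that meets and has $\chi_\sigma(a)=1$. Hence some member of the basis is also nonzero at $a$.

An arbitrary $a$ is a limit of generic choices. Along a subsequence, the same member of $\mathcal R$ is balanced and its weights converge. That member is balanced for $a$. ∎

**Proof of Lemma 4.** For $i\in[m]$, let $C_i$ be the set of points $x\in\Delta$ at which fewer than $|\mathcal J|/((k+1)N)$ instances have $g_i(x)>0$. This set is closed, because strict inequalities persist in a neighborhood. If $C_1,\dots,C_m$ do not cover $\Delta$, the uncovered part is relatively open and contains the desired rational point.

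Suppose that they cover $\Delta$, and set $C_i:=F_i$ for $i>m$. Take $\mathcal R$ from Lemma 3, and fix $p_\sigma\in\bigcap_{i\in\sigma}C_i$ for each $\sigma\in\mathcal R$.

Every instance in $\mathcal J$ has a balanced set $\sigma\in\mathcal R$. By (1), some $i\in\sigma$ has $g_i(p_\sigma)>0$. This index is at most $m$, since $g_i$ vanishes on $F_i$ for $i>m$. Charge the instance to the pair $(\sigma,i)$.

There are at most $(k+1)N$ pairs. As $p_\sigma\in C_i$, each pair is charged fewer than $|\mathcal J|/((k+1)N)$ times. This is a contradiction. ∎

## C Details about the `Cover-and-Cut` algorithm

**Proof of Lemma 5.** Let $\sigma$ be balanced with $|\sigma|\le k+1$. No $a_i$ is zero, so $|\sigma|\ge2$. With $\lambda$ and $\gamma$ as in (1), define
$$f_i^*:=\lambda_ig_i-\gamma/|\sigma|\qquad(i\in\sigma).$$
These functions sum to zero, and their coefficients have absolute value at most $2^{\mathrm{poly}(L)}$.

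Whenever `Cut`$(x,i)$ acts on $\sigma$, we have $x\in\Delta$ and $g_i(x)\le0$. Hence $f_i^*(x)\le-1/((k+1)R)$. The points of $\Delta$ have norm at most $2^{\mathrm{poly}(L)}$. So, for a sufficiently large $\Lambda=\mathrm{poly}(L)$, every tuple $f$ within distance $2^{-\Lambda}$ of $f^*$ has norm at most $2^\Lambda$ and satisfies
$$f_i(x)<0\le f_i^\sigma(x).$$
This ball survives every cut given to $\sigma$. Therefore $\sigma$ never receives $T$ cuts.

Now suppose that $U_1,\dots,U_M$ form a proper cover. These sets are open and $\Delta$ is compact, so there are closed sets $C_i\subseteq U_i$ that still cover $\Delta$. Add $F_i$ to $C_i$ for each $i>m$. Lemma 2 gives a balanced $\sigma$ of size at most $k+1$ and a point $x\in\bigcap_{i\in\sigma}U_i$. Since $\sigma$ is alive, $f_i^\sigma(x)<0$ for every $i\in\sigma$. This contradicts $\sum_{i\in\sigma}f_i^\sigma\equiv0$. ∎

**Proof of Lemma 6.** Let $\overline U_i$ be the polyhedron obtained by making the inequalities of $U_i$ non-strict. For every $\tau\subseteq[M]$ with $1\le|\tau|\le k$, compute the lexicographically largest point $p_\tau$ of $\Delta\cap\bigcap_{i\in\tau}\overline U_i$, if this polytope is nonempty. Return the smallest $p_\tau$ that lies in no $U_i$, or report that there is none.

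There are at most $MN$ sets $\tau$. Each requires $k$ linear programs in $k$ variables, with $N\cdot\mathrm{poly}(L)$ constraints of encoding length $\mathrm{poly}(L)$. Each $p_\tau$ is a vertex, so its encoding length is $\mathrm{poly}(L)$.

It remains to show that the smallest uncovered point $p$, if there is one, equals some $p_\tau$. The facets are covered, so $p$ is interior to $\Delta$. For each $i\in[M]$, let $h_i$ be a function defining $U_i$ that has the largest value at $p$. Then $h_i(p)\ge0$.

The polytope $Q:=\{x\in\Delta:h_i(x)\ge0\ \forall i\}$ contains $p$ and misses every $U_i$. Hence $p$ is its lexicographically smallest point. So $p$ minimizes $c_\epsilon:=(1,\epsilon,\dots,\epsilon^{k-1})$ over $Q$ for all small $\epsilon>0$.

By linear programming duality and Carathéodory's theorem, $c_\epsilon$ is a nonnegative combination of the gradients of at most $k$ functions $h_i$ with $h_i(p)=0$. One index set $\tau$ serves for a whole sequence $\epsilon\to0$.

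For $i\in\tau$, the choice of $h_i$ gives $p\in\overline U_i$. Moreover, any $x\in\bigcap_{i\in\tau}\overline U_i$ has $h_i(x)\le0=h_i(p)$ for all $i\in\tau$. Hence $c_\epsilon\cdot(x-p)\le0$ along the sequence, and $x$ is lexicographically at most $p$. Thus $p=p_\tau$. ∎

## D Other omitted proofs

### D.1 Proof of Theorem 1

We work in $\mathbb R^d$, and both the instances and the oracles ignore the other variables. Let $\beta\ge16$ be an integer fixed below, and set
$$\kappa:=\frac1{10dq^2},\qquad h:=\frac\kappa8,\qquad\varepsilon:=\frac h{2^{\beta+2}},\qquad\Theta:=\{4\varepsilon t:\ t=0,\dots,2^\beta-1\}\subseteq[0,h).$$

**The boxes.** For $j<d$, let $\gamma_j(t):=t+\kappa t^2$ and $w_j:=\varepsilon/d$. Let $\gamma_d(t):=t$ and $w_d:=h$. For $z\in[q]^d$, define the center $c(z):=(\gamma_j(z_j))_{j\in[d]}$ and the box
$$P_z:=\{x:\ |x_j-\gamma_j(z_j)|<w_j\ \ \forall j\}.$$
The boxes are pairwise disjoint. For $s\in\{-1,+1\}$, let
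$$\lambda^s(x):=\sum_{j<d}x_j+sx_d,\qquad\varphi^s_z(x):=\sum_{j<d}\frac{x_j-\gamma_j(z_j)}{1+2\kappa z_j}+s(x_d-z_d).$$
Every $x\in P_z$ satisfies
$$|\lambda^s(x)-\lambda^s(z)|<\tfrac12,\qquad|\varphi^s_z(x)-s(x_d-z_d)|\le\varepsilon. \tag{3}$$

Suppose that $z'\ne z$ and $\lambda^s(z')=\lambda^s(z)$, and put $u:=z'-z$. Then $u_j\ne0$ for some $j<d$, and
$$\varphi^s_z(c(z'))=\lambda^s(u)+\kappa\sum_{j<d}\frac{u_j^2}{1+2\kappa z_j}\ge\frac\kappa2=4h.$$
Consequently,
$$\varphi^s_z(x)\ge3h-\varepsilon\ge h+\varepsilon\qquad\text{for all }x\in P_{z'}. \tag{4}$$

**The labels.** There are *slab labels* $(j,l)$, with $j\in[d]$ and $0\le l\le q$. There are also *box labels* $[s,v]$, with $s\in\{-1,+1\}$ and $v\in\lambda^s([q]^d)$. The total number is at most $d(q+1)+2(d(q-1)+1)\le4dq\le m$. Any remaining indices are assigned the constraint $x_1>0$ and are not used as labels.

Given thresholds $\theta=(\theta_z)_z\in\Theta^{[q]^d}$, define a labeling $\ell_\theta$ as follows.

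- If $x$ is in no box, take the first $j$ such that $|x_j-\gamma_j(t)|\ge w_j$ for all $t\in[q]$. Set $\ell_\theta(x):=(j,l)$, where $l$ is the number of $t\in[q]$ with $\gamma_j(t)<x_j$.
- If $x\in P_z$, set $\ell_\theta(x):=[s,\lambda^s(z)]$. Here $s=+1$ if $x_d-z_d\ge\theta_z$, and $s=-1$ otherwise.

**An infeasible instance.** In $I_\varnothing$, constraint $(j,l)$ is $x_j>q+2$ for $l<q$, and $x_j<0$ for $l=q$. Every box constraint is $x_1>q+2$. This instance is infeasible, and $\ell_\theta$ is a valid oracle for it for every $\theta$.

**The feasible instances.** For $z\in[q]^d$, the instance $I_{z,\theta}$ has the following constraints.

| Label | Case | Constraint |
|---|---|---|
| $(j,l)$ | $l>z_j$ | $x_j<z_j+1/2$ |
| $(j,l)$ | $l=z_j$ | $x_j<\gamma_j(z_j)+w_j$ |
| $(j,l)$ | $l=z_j-1$ | $x_j>\gamma_j(z_j)-w_j$ |
| $(j,l)$ | $l<z_j-1$ | $x_j>z_j-1/2$ |
| $[s,v]$ | $v>\lambda^s(z)$ | $\lambda^s(x)<\lambda^s(z)+1/2$ |
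| $[s,v]$ | $v=\lambda^s(z)$ | $\varphi^s_z(x)<s\theta_z+\varepsilon$ |
| $[s,v]$ | $v<\lambda^s(z)$ | $\lambda^s(x)>\lambda^s(z)-1/2$ |

The point $c(z)+\theta_ze_d$ is feasible. Let
$$S_z:=\{x\in P_z:\ |x_d-z_d-\theta_z|<2\varepsilon\}.$$
We claim that every $x\notin S_z$ violates constraint $\ell_\theta(x)$ of $I_{z,\theta}$.

- For slab labels, this follows from the definition of $\ell_\theta$ and from $t\le\gamma_j(t)\le t+1/10$ for $t\in[q]$.
- For $[s,v]$ with $v\ne\lambda^s(z)$, it follows from the first bound in (3), applied to the box containing $x$, since $v$ and $\lambda^s(z)$ are integers.
- For $v=\lambda^s(z)$ and $x$ in a box other than $P_z$, it follows from (4) and $|\theta_z|<h$.
- For $x\in P_z\setminus S_z$, we have $s(x_d-z_d)\ge s\theta_z+2\varepsilon$, and the second bound in (3) applies.

Thus $I_{z,\theta}$ has a valid oracle that agrees with $\ell_\theta$ outside $S_z$.

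All entries have $O(\log m)$ bits, with two exceptions. There are $2d$ right-hand sides with $O(\beta+\log m)$ bits, and two with $O(\beta+d\log m)$ bits. Hence every instance has size $O(mn\log m+d\beta)$. For $C$ large enough, we can choose $\beta\geq16$ with $\beta=\Omega(L/d)$ so that all sizes are at most $L$.

**Counting queries.** Consider an algorithm that makes at most $Q$ queries, and fix its random choices. Run it against $\ell_\theta$ for a uniformly random $\theta$. Let $H$ be the set of those $z$ for which some query lies in $S_z$.

For each query inside a box $P_z$, record the sign of the answer and whether the query lies in $S_z$. Answers outside the boxes do not depend on $\theta$. So there are at most $4^Q$ possible records, and the record determines all the queries and the set $H$.

The intervals of radius $2\varepsilon$ around the points of $\Theta$ are disjoint. Hence the record also determines $\theta_z$ for every $z\in H$, and it has probability at most $2^{-\beta|H|}$. A union bound gives
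$$\mathbb P\{|H|\ge(2Q+4)/\beta\}\le4^Q\,2^{-2Q-4}=1/16.$$
Now draw $z$ uniformly and independently, and average over the random choices of the algorithm. We obtain
$$\mathbb P\{z\in H\}\le\frac1{16}+\frac{2Q+4}{\beta q^d}.$$

Unless $z\in H$, the executions on $I_\varnothing$ and $I_{z,\theta}$ coincide. One of these instances is infeasible and the other is feasible, so correctness requires $\mathbb P\{z\in H\}\ge1/3$. Therefore
$$Q\ge\beta q^d/8-2\ge\beta q^d/16=\Omega(q^dL/d).\qquad∎$$

### D.2 Proof of Theorem 4

**A polyhedron with a large shadow.** Consider variables $w=(y_1,p_1,\dots,y_d,p_d)$, and set $y_0=p_0=0$. For each level $j\in[d]$, write $c:=q^{j-1}$ and
$$\xi_l:=(2l-q-1)c+(-1)^ly_{j-1},\qquad\mu_l:=(2l-q)c.$$
At that level, impose the $q+1$ linear inequalities
$$\xi_1\le y_j\le\xi_q,\qquad p_j-2\mu_ly_j+\mu_l^2\ge c^2-2(-1)^lc\,y_{j-1}+p_{j-1}\quad(l\in[q-1]).$$
Let $W$ be the resulting polyhedron.

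The midpoint of $\xi_l$ and $\xi_{l+1}$ is $\mu_l$, and $(\xi_{l+1}-\xi_l)/2=c-(-1)^ly_{j-1}$. So the inequality indexed by $l$ is equivalent to
$$(p_j-y_j^2)+(y_j-\xi_l)(y_j-\xi_{l+1})\ge p_{j-1}-y_{j-1}^2. \tag{5}$$

Let $\mathcal T_j:=\{-(q^j-1),-(q^j-3),\dots,q^j-1\}$. Put $D:=q^d$ and $\mathcal T:=\mathcal T_d$, so that $|\mathcal T|=D$. We need two properties of $W$.

*(a) Every point of $W$ has $|y_j|\le q^j-1$ and $p_j\ge y_j^2$ for all $j$.* We use induction on $j$. As $|y_{j-1}|\le c-1$, the $\xi_l$ are increasing and $|y_j|\le(q-1)c+c-1=q^j-1$. Moreover, $y_j\in[\xi_l,\xi_{l+1}]$ for some $l$. For this $l$, inequality (5) gives $p_j\ge y_j^2$.

*(b) For every $t\in\mathcal T$, some point of $W$ has $y_d=t$ and $p_d=t^2$.* Every element of $\mathcal T_j$ equals some $\xi_l$ for some $y_{j-1}\in\mathcal T_{j-1}$. Choose $y_d=t,y_{d-1},\dots,y_1$ in this way, and set $p_j:=y_j^2$. No $y_j$ lies strictly between two consecutive $\xi_l$, so (5) holds.

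**A family of convex functions.** Write the inequalities of $W$ as $G_i(w)\le0$ for $i\in[P]$, where $P:=(q+1)d$ and $G_i$ is the smaller side minus the larger side. Let $G_0:=0$. For $t\in\mathcal T$, define
$$\Phi_t(w):=p_d-2ty_d+t^2+4D^2\max_{0\le i\le P}G_i(w).$$
We claim that
$$\min_w\Phi_t(w)=0,\qquad\text{and}\qquad\Phi_t(w)<\tfrac14\ \Longrightarrow\ |y_d-t|<1. \tag{6}$$

The point $o$ with $y_j=0$ and $p_j=q^{2j}$ for $j\in[d]$ satisfies $G_i(o)\le-1$ for all $i\in[P]$. Given $w$, let $e:=\max_iG_i(w)\ge0$ and $w':=(w+eo)/(1+e)$. Then $w'\in W$.

The affine function $p_d-2ty_d+t^2$ is at least $(y'_d-t)^2$ at $w'$, by (a), and it is at most $2D^2$ at $o$. Since $w=(1+e)w'-eo$, we get
$$\Phi_t(w)\ge(y_d'-t)^2+2D^2e\ge0.$$
By (b), the value $0$ is attained. If $\Phi_t(w)<1/4$, then $|y'_d-t|<1/2$ and $|y_d-y_d'|=e|y'_d|\le eD<1/8$. This proves (6).

**Equalizing the rows.** Write $p_d+4D^2G_i(w)=v_i\cdot w+\beta_i$, where all coefficients are integers. Let $\alpha_i$ be the entry of $v_i$ that multiplies $y_d$. Set
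$$K:=2D+1+\max_i|\alpha_i|,\qquad E_i:=\|v_i\|_2^2+\alpha_i^2+2K\alpha_i,\qquad E:=1+\max_iE_i.$$
By Lagrange's four-square theorem, there are nonzero vectors $r_i\in\mathbb Z^4$ with $\|r_i\|_2^2=E-E_i$.

Add variables $s\in\mathbb R$ and $u\in\mathbb R^4$, and write $x=(w,s,u)$. For $t\in\mathcal T$, the instance $J_t$ consists of the constraints $h^t_{i,\pi,\pi'}(x)<0$, for $0\le i\le P$ and $\pi,\pi'\in\{-1,+1\}$, where
$$h^t_{i,\pi,\pi'}(x):=v_i\cdot w+\beta_i-2ty_d+t^2+\pi(\alpha_i+K+2t)s+\pi'\,r_i\cdot u-\tfrac14 .$$
The squared norm of its gradient is
$$\|v_i\|_2^2-4t\alpha_i+4t^2+(\alpha_i+K+2t)^2+\|r_i\|_2^2=E+4t^2+(K+2t)^2.$$
This does not depend on $(i,\pi,\pi')$. Hence a furthest constraint is one that maximizes $h^t_{i,\pi,\pi'}(x)$.

Since $\alpha_i+K+2t>0$, the best signs are those of $s$ and $r_i\cdot u$, with zero counted as positive. For these signs, the value is
$$\Big(v_i\cdot w+\beta_i+\alpha_i|s|+|r_i\cdot u|\Big)+\Big(t^2-2ty_d+(K+2t)|s|-\tfrac14\Big).$$
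The first bracket does not depend on $t$, and the second does not depend on $i$. Thus a single labeling $\ell$ returns a furthest constraint of $J_t$ at each of its infeasible points, simultaneously for all $t\in\mathcal T$.

The maximum of all the $h^t_{i,\pi,\pi'}(x)$ is at least $\Phi_t(w)-1/4$, with equality when $s=0$ and $u=0$. By (6), $J_t$ is feasible, and its feasible region lies in $\{|y_d-t|<1\}$. These regions are pairwise disjoint.

Let $J_\varnothing$ be obtained from any one $J_t$ by deleting the term $-1/4$. It is infeasible by (6), and $\ell$ is a furthest oracle for it at every point.

**Counting queries.** The instances have $2d+5\le n$ variables and $4(P+1)\le8qd\le m$ constraints. We pad them with unused variables and with copies of one row. Each row has $O(1)$ nonzero entries, each with $O(d\log q)$ bits. So the size is $O(mn\log m)$, which is at most $L$.

Run an algorithm that makes at most $Q$ queries on $J_\varnothing$ with the oracle $\ell$. Its execution on $J_t$ is the same unless one of these queries is feasible for $J_t$. Each query is feasible for at most one $t$. So, for a uniformly random $t\in\mathcal T$, the executions differ with probability at most $Q/D$. Correctness requires $Q/D\ge1/3$, which gives $Q\ge q^d/3$. ∎

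These instances are degenerate in the sense of Section 6, as they must be. In each of the $2(P+1)>2d+5$ rows with $\pi=+1$, the coefficient of $s$ minus the coefficient of $y_d$ equals $K+4t$. Since the rows have equal norms, their normalizations are equidistant from a common unit vector.
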